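\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\numberwithin{equation}{section}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\NH}{\mathrm{NH}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bk}{{\mathbf{k}}}

\begin{document}
\title{Newton polygons of polarized endomorphisms can lie below Hodge polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
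\maketitle

\begin{abstract}
Let $f$ be a $q$-polarized endomorphism of a smooth projective variety $X$ of dimension $d$. Hu asked whether, at the primes dividing $q$, the Newton polygon of $f^*$ on the $i$-th cohomology group lies above the Hodge polygon of $X$, as it does for Frobenius. We show that the answer is negative over every algebraically closed field and at every prime, whenever $d\geq 3$ and $2\leq i\leq 2d-2$. For separable endomorphisms, in particular in characteristic zero, we prove that the answer is positive for all the other pairs $(d,i)$.

In characteristic $p\not\equiv 1\pmod{12}$, we also get purely inseparable counterexamples.
\end{abstract}

\section{Introduction}
In this paper we determine in which dimensions and degrees the inequality ``Newton above Hodge'' extends from Frobenius to polarized endomorphisms.

\subsection{Polygons of polarized endomorphisms}
Let $\bk$ be an algebraically closed field of characteristic $p\geq 0$, and let $X$ be a smooth irreducible projective variety of dimension $d\geq 1$ over $\bk$. For an integer $q>1$, an endomorphism $f:X\to X$ is \emph{$q$-polarized} if $f^*L\simeq L^{\otimes q}$ for some ample line bundle $L$. Such an $f$ is finite of degree $q^d$.

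\subsubsection{Newton polygon}
Fix a prime $l\neq p$. Write $P_i(f)$ for the characteristic polynomial of $f^*$ on $H^i(X,\Q_l)$, and $b_i$ for its degree.

\begin{fact}\label{factweil}
The polynomial $P_i(f)$ has coefficients in $\Z$, and all its complex roots have absolute value $q^{i/2}$.
\end{fact}
The first assertion follows from \cite{KM} by specialization. The second is due to Serre \cite{Serre} when $p=0$ and to Xie \cite{Xie} in general.

Let $\ell$ be a prime factor of $q$; we allow $\ell=p$. Let $v$ be a valuation of $\overline{\Q}$ above $\ell$, normalized by $v(q)=1$. The \emph{slopes of $f$ in degree $i$} are the numbers $v(\lambda)$, where $\lambda$ runs over the roots of $P_i(f)$ with multiplicity. They depend on $\ell$ but not on $v$. The \emph{Newton polygon}
$$\NP_i:[0,b_i]\to\R$$
is the convex piecewise linear function with these slopes and with $\NP_i(0)=0$.

\subsubsection{Hodge polygon}
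Set $h^{a,b}:=\dim H^b(X,\Omega_X^a)$. The \emph{Hodge polygon} $\HP_i$ is the convex piecewise linear function which vanishes at $0$ and has slope $a$ on an interval of length $h^{a,i-a}$, for $a=0,\dots,i$. We have
\begin{equation}\label{equbettihodge}
b_i\leq \dim H^i_{\rm dR}(X)\leq \sum_a h^{a,i-a}.
\end{equation}
For $p>0$ this holds because $b_i$ is also the rank of crystalline cohomology \cite{KM}. So $\HP_i$ is defined on all of $[0,b_i]$.

\begin{defi}
We say that $f$ \emph{satisfies $(\NH_i)$ at $\ell$} if $\NP_i\geq \HP_i$ on $[0,b_i]$. If this holds at every prime factor of $q$, we say that $f$ \emph{satisfies $(\NH_i)$}.
\end{defi}

The Frobenius of a variety over $\mathbb{F}_q$ satisfies $(\NH_i)$ for all $i$. Hu asked whether this inequality extends to all polarized endomorphisms \cite[Question 1.7]{Hu}.

\subsubsection{Main result and consequences}
Our main result answers this question negatively.

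\begin{thm}[=Theorem \ref{thmcounter}]\label{thmcounterintro}
Let $d\geq 3$ and $n>1$ be integers. There are a power $q$ of $n$, a smooth projective variety $X$ of dimension $d$ over $\bk$, and a $q$-polarized endomorphism $f$ of $X$ with the following properties.
\begin{enumerate}
\item We have $h^{a,b}=0$ whenever $|a-b|\geq 2$, and $\sum_a h^{a,i-a}=b_i$ for all $i$.
\item At every prime $\ell\mid q$ and for every $i=2,\dots,2d-2$, the number $\lfloor i/2\rfloor-1$ is a slope of $f$ in degree $i$.
\end{enumerate}
In particular, $(\NH_i)$ fails at every $\ell\mid q$ for every $i=2,\dots,2d-2$.
\end{thm}

\begin{rem}
Taking $n=\ell$, we see that the inequality fails at any prescribed prime, with $q$ a power of that prime. This includes $\ell=p$.

By (1), both inequalities in (\ref{equbettihodge}) are equalities. Hence the Hodge--de Rham spectral sequence of $X$ degenerates and, when $p>0$, its crystalline cohomology is torsion free. So the usual hypotheses of Mazur's theorem on the cohomology of $X$ do not restore the inequality.
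\end{rem}

The range of $(d,i)$ in Theorem \ref{thmcounterintro} is optimal for separable endomorphisms.

\begin{thm}[=Propositions \ref{proextreme}, \ref{proruled} and \ref{proseparable}]\label{thmpositiveintro}
A polarized endomorphism $f$ of $X$ satisfies $(\NH_i)$ in each of the following cases:
\begin{enumerate}
\item $i\in\{0,1,2d-1,2d\}$;
\item $X$ is a birationally ruled surface;
\item $X$ is a surface and $f$ is separable.
\end{enumerate}
\end{thm}

If $p\nmid n$, the endomorphism in Theorem \ref{thmcounterintro} has degree prime to $p$, so it is separable. The two theorems therefore give the following classification.

\begin{cor}\label{corclassification}
Fix $\bk$, $d\geq 1$ and $0\leq i\leq 2d$. The following are equivalent:
\begin{enumerate}
\item every separable polarized endomorphism of every smooth projective variety of dimension $d$ over $\bk$ satisfies $(\NH_i)$;
\item $d\leq 2$ or $i\in\{0,1,2d-1,2d\}$.
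\end{enumerate}
\end{cor}

One case is not settled here: $(\NH_2)$ for inseparable endomorphisms of surfaces which are not birationally ruled. For every pair $(d,i)\neq(2,2)$, Corollary \ref{corclassification} holds without the word ``separable''.

\medskip

Frobenius is purely inseparable, and one might hope to save the inequality by assuming this of $f$. That does not work either.

\begin{cor}[=Corollary \ref{corinsep}]
Assume that $p>0$ and $p\not\equiv 1\pmod{12}$. For $n=p$, the endomorphism in Theorem \ref{thmcounterintro} can be chosen purely inseparable.
\end{cor}

The gap between the two polygons can also be arbitrarily large, already in degree $2$.

\begin{cor}[=Corollary \ref{corgap}]
Let $e\geq 1$ and $n>1$. There is a $q$-polarized endomorphism of a smooth projective variety of dimension $2e+1$ over $\bk$, with $q$ a power of $n$, such that $h^{2,0}=h^{0,2}=0$ and $b_2=4e^2+1$, while $0$ is a slope of multiplicity $e^2$ in degree $2$ at every $\ell\mid q$.
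\end{cor}

\subsubsection{Historical notes}
For Frobenius, the inequality was conjectured by Katz, proved by Mazur \cite{Mazur72,Mazur73}, and extended by Ogus \cite[\S 8]{BO}. Building on Xie's theorem, Hu \cite{Hu} proved the symmetry of the Newton polygons of polarized endomorphisms. He also proved the Newton-over-Hodge property for abelian varieties and Grassmannians. Lemma \ref{lemsym} and the abelian case of Proposition \ref{proseparable} are due to him; we include their short proofs.

The threefolds used below are classical: they are hyperelliptic threefolds, see \cite{Lange}. Our contribution in Section \ref{seccounter} is the choice of the endomorphism. The argument for ruled surfaces follows Nakayama's idea \cite{Nakayama} of letting an endomorphism act on negative curves. The use of the ramification formula in Proposition \ref{proseparable} is standard, see \cite{Fakhruddin}.

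\subsection{Notations}
\begin{itemize}
\item We write $H^i(X):=H^i(X,\Q_l)\otimes\overline{\Q}_l$.
\item For a surface $X$, we write $N^1(X)_\R$ for the real N\'eron--Severi space, $\rho$ for its dimension, and $p_g:=h^{2,0}=h^{0,2}$. A \emph{negative curve} is an irreducible curve $C$ with $C^2<0$.
\item For an elliptic curve, $o$ is its origin.
\end{itemize}

\section{Cases where the inequality holds}
In this section $f:X\to X$ is $q$-polarized, and $v$ is a valuation with $v(q)=1$ as above.

\subsection{Symmetry of the slopes}
\begin{lem}\label{lemsym}
The slopes in degree $i$ lie in $[0,i]$, and their multi-set is invariant under $s\mapsto i-s$. The slopes in degree $2d-1$ are obtained from those in degree $1$ by adding $d-1$.
\end{lem}
\proof
By Fact \ref{factweil}, complex conjugation permutes the roots of $P_i(f)$ and sends $\lambda$ to $q^i/\lambda$. This gives the symmetry. The roots are algebraic integers, so the slopes are nonnegative. By symmetry they are at most $i$.

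Since $\deg f=q^d$, Poincar\'e duality shows that the roots of $P_{2d-1}(f)$ are the numbers $q^d/\lambda$ with $\lambda$ a root of $P_1(f)$. Their valuations are $d-s=(d-1)+(1-s)$, where $s$ runs over the slopes in degree $1$. The symmetry in degree $1$ gives the last assertion.
\endproof

\subsection{Extreme degrees}
\begin{pro}\label{proextreme}
The endomorphism $f$ satisfies $(\NH_i)$ for $i\in\{0,1,2d-1,2d\}$.
\end{pro}
\proof
For $i=0$ and $i=2d$, both polygons consist of one segment of length $1$ and slope $i/2$.

Let $g$ be the dimension of the Albanese variety of $X$, so that $b_1=2g$. By Lemma \ref{lemsym}, the slopes in degree $1$ lie in $[0,1]$ and have sum $g$. Hence
\begin{equation}\label{equdegreeone}
\NP_1(x)\geq \max\{0,x-g\}\quad\text{ for }x\in[0,2g].
\end{equation}
The tangent space of the Picard scheme at the origin is $H^1(X,\sO_X)$, so $h^{0,1}\geq g$. As $\HP_1(x)=\max\{0,x-h^{0,1}\}$, we get $(\NH_1)$.

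By Lemma \ref{lemsym} and Serre duality,
$$\NP_{2d-1}(x)=(d-1)x+\NP_1(x)$$
and
$$\HP_{2d-1}(x)=(d-1)x+\max\{0,x-h^{1,0}\}.$$
Pull-back of global $1$-forms along the Albanese map is injective in every characteristic \cite{Igusa}, so $h^{1,0}\geq g$. Now $(\NH_{2d-1})$ follows from (\ref{equdegreeone}).
\endproof

\subsection{Case of surfaces}
Assume now that $d=2$. Only the degree $i=2$ remains. Let $H$ be an ample divisor with $f^*H\sim qH$. Define
$$\delta:=\sum_s\max\{0,1-s\},$$
where $s$ runs over the slopes in degree $2$ with multiplicity.

\begin{lem}\label{lemdelta}
If $\delta\leq p_g$, then $\NP_2\geq\HP_2$ on $[0,b_2]$.
\end{lem}
\proof
By the definition of $\delta$, we have $\NP_2(x)\geq x-\delta$. By Lemma \ref{lemsym}, the slopes lie in $[0,2]$ and have sum $b_2$. Therefore
$$\NP_2(x)\geq\max\{0,\ x-\delta,\ 2x-b_2\}.$$
On the other hand,
$$\HP_2(x)=\max\{0,\ x-p_g,\ 2x-(2p_g+h^{1,1})\},$$
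and $2p_g+h^{1,1}\geq b_2$ by (\ref{equbettihodge}).
\endproof

Set $u:=q^{-1}f^*$, acting on $N^1(X)_\R$. As $\deg f=q^2$, the map $u$ preserves the intersection form, and $u^{-1}=q^{-1}f_*$. It fixes $H$, and $H^\perp$ is negative definite by the Hodge index theorem. So the sequence $u^j$, $j\in\Z$, is bounded.

\begin{lem}\label{lemnegative}
The class of every negative curve is fixed by a positive power of $u$.
\end{lem}
\proof
Let $C$ be a negative curve. For $j\geq 0$, set $z_j:=u^{-j}[C]$. It is a positive multiple of the class of the irreducible curve $f^j(C)$, and
$$z_j^2=C^2<0,\qquad z_j\cdot H=C\cdot H>0.$$
The sequence $z_j$ has a convergent subsequence, so there are $j<j'$ with $z_j\cdot z_{j'}<0$. Distinct irreducible curves have nonnegative intersection number. Hence $f^j(C)=f^{j'}(C)$, and $z_j$, $z_{j'}$ are proportional. They have the same degree against $H$, so they are equal. Thus $u^{j'-j}[C]=[C]$.
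\endproof

\begin{pro}\label{proruled}
If $X$ is a birationally ruled surface, then every root of $P_2(f)$ is $q$ times a root of unity. In particular $f$ satisfies $(\NH_2)$.
\end{pro}
\proof
The group $H^2(X)$ is spanned by divisor classes, so it is enough to show that $u$ has finite order. If $\rho\leq 2$, then $\dim H^\perp\leq 1$ and $u^2=1$.

Assume that $\rho\geq 3$. Then $X$ is obtained from a $\P^1$-bundle over a curve by at least one blow-up. Let $F$ be the class of a fiber of the induced fibration. There is a reducible fiber. The components of the reducible fibers are negative curves, and their classes span the hyperplane $F^\perp$. By Lemma \ref{lemnegative}, a positive power of $u$ is the identity on $F^\perp$. This power also fixes $H$, and $H\notin F^\perp$. So it is the identity.

All slopes in degree $2$ are thus equal to $1$. Then $\delta=0$ and Lemma \ref{lemdelta} applies.
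\endproof

\begin{pro}\label{proseparable}
If $X$ is a surface and $f$ is separable, then $f$ satisfies $(\NH_2)$.
\end{pro}
\proof
By Proposition \ref{proruled}, we may assume that $X$ is not birationally ruled. By the classification of surfaces, valid in all characteristics \cite{BM}, a positive multiple of $K_X$ is then linearly equivalent to an effective divisor, possibly zero. In particular $K_X\cdot H\geq 0$.

As $f$ is separable, we have $K_X\sim f^*K_X+R$, where $R\geq 0$ is the divisor of the Jacobian determinant. Since $f^*K_X\cdot H=q^{-1}f^*K_X\cdot f^*H=qK_X\cdot H$, we get
$$(1-q)K_X\cdot H=R\cdot H\geq 0.$$
It follows that $K_X\cdot H=R\cdot H=0$. So $K_X$ is torsion and $f$ is \'etale. Then $\chi(\sO_X)=q^2\chi(\sO_X)$, which gives $\chi(\sO_X)=0$. By \cite{BM}, a minimal surface of Kodaira dimension $0$ with $\chi(\sO_X)=0$ either has $b_2=2$ or is an abelian surface.

Suppose that $b_2=2$. The class of $H$ gives one slope equal to $1$. The other is $1$ by Lemma \ref{lemsym}, so $\delta=0$.

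Suppose that $X$ is abelian. Write the slopes in degree $1$ as
$$s\leq t\leq 1-t\leq 1-s,\qquad s\geq 0.$$
As $H^2(X)=\bigwedge^2H^1(X)$, the slopes in degree $2$ are
$$s+t,\quad 1+s-t,\quad 1,\quad 1,\quad 1-s+t,\quad 2-s-t.$$
Hence $\delta=(1-s-t)+(t-s)=1-2s\leq 1=p_g$.

In both cases we conclude by Lemma \ref{lemdelta}.
\endproof

\section{Counterexamples}\label{seccounter}
Fix an integer $n>1$. Let $\pi,\bar\pi$ be the roots of $T^2-T+n$. They generate an imaginary quadratic field. Let $v$ be a valuation of $\overline{\Q}$ above a prime factor of $n$. As $\pi+\bar\pi=1$ and $\pi\bar\pi=n$, we have
\begin{equation}\label{equvalpi}
\{v(\pi),v(\bar\pi)\}=\{0,v(n)\}.
\end{equation}

We will construct a polarized endomorphism of an abelian surface $A$ with the eigenvalue $\pi^2$ on $H^2(A)$. Then we take a quotient which removes the Hodge numbers $h^{2,0}$ and $h^{0,2}$ but keeps this eigenvalue. An auxiliary elliptic curve makes the quotient smooth.

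\subsection{The abelian surface}
Choose $m\in\{3,4\}$ not divisible by $p$ and prime to it if $p>0$. Let $\zeta\in\bk$ be a primitive $m$-th root of unity. Define an elliptic curve $E$ and an automorphism $\sigma$ of order $m$ by
$$\begin{array}{lll}
E:\ y^2+y=x^3, & \sigma(x,y)=(\zeta x,y), & \text{if } m=3,\\[2pt]
E:\ y^2=x^3-x, & \sigma(x,y)=(-x,\zeta y), & \text{if } m=4.
\end{array}$$
The invariant differential is $dx/(2y+1)$ in the first case and $dx/y$ in the second. So $\sigma^*$ acts on $H^0(E,\Omega^1_E)$ by $\zeta$. By Serre duality it acts on $H^1(E,\sO_E)$ by $\zeta^{-1}$. On $H^1(E)$ it has order $m$ and determinant $1$. Its eigenvalues there are $\xi$ and $\xi^{-1}$, for a primitive $m$-th root of unity $\xi\in\overline{\Q}_l$.

Set $A:=E\times E$, and let $\sigma$ act diagonally. Let $g:A\to A$ be the endomorphism given by the integer matrix
$$M:=\begin{pmatrix}0&-n\\ 1&1\end{pmatrix}.$$
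It commutes with $\sigma$. The characteristic polynomial of $M$ is $T^2-T+n$.

\begin{lem}\label{lempolA}
There is an ample line bundle $L_A$ on $A$ with $g^*L_A\simeq L_A^{\otimes n}$.
\end{lem}
\proof
Let $p_1,p_2:A\to E$ be the projections, and set
$$N:=p_1^*\sO_E(o)\otimes p_2^*\sO_E(o)^{\otimes(2n-1)}\otimes(p_1+p_2)^*\sO_E(o).$$
It is symmetric. It is the product of an ample and a nef line bundle, so it is ample. Identify $E$ with its dual. The homomorphism $A\to A^\vee$ defined by $N$ is then the matrix
$$S:=\begin{pmatrix}2&1\\ 1&2n\end{pmatrix}.$$
The one defined by $g^*N$ is ${}^{t}\!MSM$, and a direct computation gives ${}^{t}\!MSM=nS$. So $g^*N\otimes N^{\otimes(-n)}$ lies in $\Pic^0(A)$. Being symmetric, it is killed by $2$. We take $L_A:=N^{\otimes 2}$.
\endproof

\begin{lem}\label{leminvA}
The $\sigma$-invariant parts of the cohomology of $A$ are as follows.
\begin{enumerate}
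\item The space $H^b(A,\Omega_A^a)^\sigma$ vanishes for $a\neq b$. For $a=b=0,1,2$ its dimension is $1,4,1$.
\item The space $H^j(A)^\sigma$ vanishes for odd $j$. The eigenvalues of $g^*$ on it are
$$1\ \text{ for } j=0,\qquad \pi^2,\ n,\ n,\ \bar\pi^2\ \text{ for } j=2,\qquad n^2\ \text{ for } j=4.$$
\end{enumerate}
\end{lem}
\proof
We have
$$H^b(A,\Omega^a_A)=\textstyle\bigwedge^aH^0(A,\Omega_A^1)\otimes\bigwedge^bH^1(A,\sO_A),$$
and $\sigma^*$ acts on this space by $\zeta^{a-b}$. Here $0\leq a,b\leq 2$ and $m\geq 3$, so $\zeta^{a-b}=1$ only when $a=b$. This proves (1).

On $H^1(A)=H^1(E)\otimes\Z^2$, the map $\sigma^*$ acts through the first factor and $g^*$ through the second. Hence $H^1(A)=V_+\oplus V_-$, where $V_\pm$ is the $\xi^{\pm1}$-eigenspace of $\sigma^*$. Each $V_\pm$ has dimension $2$, and $g^*$ has eigenvalues $\pi,\bar\pi$ on each of them. As in (1), the invariant part of $\bigwedge^\bullet H^1(A)$ is
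$$\textstyle\bigoplus_{a=0}^2\ \bigwedge^aV_+\otimes\bigwedge^aV_-.$$
This proves (2).
\endproof

\subsection{The auxiliary elliptic curve}
\begin{lem}\label{lemB}
There are an elliptic curve $B$ over $\bk$ and an endomorphism $\varphi$ of $B$ with $\varphi^2-\varphi+n=0$. For any such pair $(B,\varphi)$:
\begin{enumerate}
\item the eigenvalues of $\varphi^*$ on $H^1(B)$ are $\pi$ and $\bar\pi$;
\item the ample line bundle $L_B:=\sO_B(2o)$ satisfies $\varphi^*L_B\simeq L_B^{\otimes n}$;
\item there are a point $\tau\in B(\bk)$ of order $m$ and an integer $r\geq 1$ with $\varphi^r(\tau)=\tau$.
\end{enumerate}
\end{lem}
\proof
The elliptic curve $\C/\Z[\pi]$ and its endomorphisms are defined over $\overline{\Q}$. This gives $(B,\varphi)$ when $p=0$. An elliptic curve with complex multiplication has potentially good reduction at every prime \cite{ST}, and endomorphisms specialize. This gives $(B,\varphi)$ when $p>0$.

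The polynomial $T^2-T+n$ is irreducible over $\Q$. So it is the characteristic polynomial of $\varphi$ on every Tate module of $B$ at a prime different from $p$, and $\deg\varphi=n$. This proves (1).

The line bundle $\varphi^*\sO_B(o)\otimes\sO_B(-no)$ is symmetric of degree $0$, hence killed by $2$. This proves (2).

The integer $m$ is a power of a prime $\ell_0\neq p$, and $B[m]\simeq(\Z/m)^2$. By Fitting's lemma, $B[m]=U_0\oplus U_1$, where $\varphi$ is nilpotent on $U_0$ and bijective on $U_1$. The trace of $\varphi$ on $B[\ell_0]$ is $1$, so $\varphi$ is not nilpotent on $B[m]$, and $U_1\neq 0$. A direct summand of a free module over the local ring $\Z/m$ is free. Thus $U_1$ contains a point $\tau$ of order $m$. Let $r$ be the order of $\varphi|_{U_1}$. This proves (3).
\endproof

\subsection{The threefold}
Fix $B,\varphi,\tau,r$ as in Lemma \ref{lemB}, and set
$$q:=n^r,\qquad \alpha:=\pi^r,\qquad \bar\alpha:=\bar\pi^r.$$
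Let $G:=\Z/m$ act on $Y:=A\times B$ through the automorphism
$$(a,b)\mapsto(\sigma(a),b+\tau).$$
The action is free because $\tau$ has order $m$. So $Z:=Y/G$ is a smooth projective threefold, and the quotient map $Y\to Z$ is a $G$-torsor. The endomorphism
$$h:=g^r\times\varphi^r:Y\to Y$$
commutes with $G$, since $g\sigma=\sigma g$ and $\varphi^r(\tau)=\tau$. It induces an endomorphism $f_Z$ of $Z$.

\begin{lem}\label{lempolZ}
The endomorphism $f_Z$ is $q$-polarized.
\end{lem}
\proof
By Lemmas \ref{lempolA} and \ref{lemB}, the ample line bundle $L_Y:=L_A\boxtimes L_B$ satisfies $h^*L_Y\simeq L_Y^{\otimes q}$. Let $L:=\Nm_{Y/Z}(L_Y)$ be its norm. The pull-back of $L$ to $Y$ is $\bigotimes_{\gamma\in G}\gamma^*L_Y$, so $L$ is ample.

An equivariant map between $G$-torsors gives a cartesian square, and norms commute with base change. Therefore
$$f_Z^*L\simeq\Nm_{Y/Z}(h^*L_Y)\simeq L^{\otimes q}.\qedhere$$
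\endproof

The order of $G$ is invertible in $\bk$, and translations act trivially on the \'etale and Hodge cohomology of $B$. The K\"unneth formula thus gives
\begin{equation}\label{equetaleZ}
H^\bullet(Z)=H^\bullet(Y)^G=H^\bullet(A)^\sigma\otimes H^\bullet(B),
\end{equation}
where $f_Z^*$ acts as $(g^r)^*\otimes(\varphi^r)^*$. Likewise, as bigraded spaces,
\begin{equation}\label{equhodgeZ}
H^\bullet(Z,\Omega_Z^\bullet)=H^\bullet(A,\Omega_A^\bullet)^\sigma\otimes H^\bullet(B,\Omega_B^\bullet).
\end{equation}

Normalize $v$ by $v(q)=1$. By (\ref{equvalpi}), we have $\{v(\alpha),v(\bar\alpha)\}=\{0,1\}$. Lemma \ref{leminvA} gives the following slopes for $(Z,f_Z)$.
$$\begin{array}{c|c|c}
i & \text{slopes of }\NP_i & \text{slopes of }\HP_i\\ \hline
1 & 0,1 & 0,1\\
2 & 0,1,1,1,2 & 1,1,1,1,1\\
3 & 0,1,1,1,2,2,2,3 & 1,1,1,1,2,2,2,2\\
4 & 1,2,2,2,3 & 2,2,2,2,2\\
5 & 2,3 & 2,3
\end{array}$$

\begin{exe}
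Assume that $p\neq 3$, and take $m=n=3$. Then $\pi=(1+\sqrt{-11})/2$. As $T^2-T+3\equiv T(T-1)\pmod 3$, the map $\varphi$ fixes a point of order $3$, and we may take $r=1$. We get an \'etale $3$-polarized endomorphism of a threefold with $h^{2,0}=h^{0,2}=0$ and
$$P_2(f_Z)=(T-3)^3(T^2+5T+9).$$
One root of the last factor is a $3$-adic unit.
\end{exe}

\subsection{Proof of the main result}
\begin{thm}\label{thmcounter}
Let $d\geq 3$. Set $X:=Z\times\P^{d-3}$ and $f:=f_Z\times\psi$, where
$$\psi([x_0:\dots:x_{d-3}])=[x_0^q:\dots:x_{d-3}^q].$$
Then $f$ is $q$-polarized, and $(X,f)$ has all the properties stated in Theorem \ref{thmcounterintro}.
\end{thm}
\proof
Both factors of $f$ are $q$-polarized, so $f$ is $q$-polarized. Set $W:=B\times\P^{d-3}$, a variety of dimension $d-2$. By (\ref{equetaleZ}) and (\ref{equhodgeZ}),
$$H^\bullet(X)=H^\bullet(A)^\sigma\otimes H^\bullet(W)$$
and
$$H^\bullet(X,\Omega_X^\bullet)=H^\bullet(A,\Omega_A^\bullet)^\sigma\otimes H^\bullet(W,\Omega_W^\bullet).$$
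The Hodge numbers of $W$ vanish for $|a-b|\geq 2$, and they add up to its Betti numbers. Together with Lemma \ref{leminvA}, this proves (1).

Let $\ell\mid q$, and let $v$ be a valuation above $\ell$ with $v(q)=1$. Exchanging $\pi$ and $\bar\pi$ if necessary, we may assume that $v(\alpha)=0$. Let $2\leq i\leq 2d-2$, and set $c:=\lfloor i/2\rfloor-1$. The map $(\varphi^r\times\psi)^*$ on $H^{i-2}(W)$ has an eigenvalue of valuation $c$:
\begin{itemize}
\item if $i$ is even, then $0\leq c\leq d-2$, and $q^c$ is an eigenvalue;
\item if $i$ is odd, then $0\leq c\leq d-3$, and $\alpha q^c$ is an eigenvalue on the summand $H^1(B)\otimes H^{2c}(\P^{d-3})$.
\end{itemize}
By Lemma \ref{leminvA}, the unit $\alpha^2$ is an eigenvalue of $(g^r)^*$ on $H^2(A)^\sigma$. So $f^*$ has an eigenvalue of valuation $c$ on the summand $H^2(A)^\sigma\otimes H^{i-2}(W)$ of $H^i(X)$. This proves (2).

Finally, (1) shows that every slope of $\HP_i$ is at least $\lfloor i/2\rfloor$. Hence
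$$\NP_i(1)\leq\lfloor i/2\rfloor-1<\HP_i(1),$$
and $(\NH_i)$ fails at $\ell$.
\endproof

\subsection{Two variants}
\begin{cor}\label{corinsep}
Assume that $p>0$, $p\not\equiv 1\pmod{12}$ and $n=p$. Then $m$ and $\varphi$ can be chosen so that the endomorphism $f$ of Theorem \ref{thmcounter} is purely inseparable.
\end{cor}
\proof
Either $p\equiv 2\pmod 3$ or $p\equiv 3\pmod 4$. Take $m=3$ in the first case and $m=4$ otherwise. Then $E$ is supersingular \cite[Chapter V, \S4]{Silverman}, so $A(\bk)$ has no $p$-torsion. The isogeny $g$ has degree $p^2$, hence it is injective on $A(\bk)$.

On $B$, we have $\varphi\circ(1-\varphi)=[p]$, which is inseparable. Both $\varphi$ and $1-\varphi$ have degree $p$ and are roots of $T^2-T+p$. So one of them is purely inseparable, and we use that one as $\varphi$ in Lemma \ref{lemB}.

Now $h$ is a $G$-equivariant bijection of $Y(\bk)$, so $f_Z$ is bijective on $Z(\bk)$. As $q$ is a power of $p$, the map $\psi$ is bijective as well. Thus the finite morphism $f$ is bijective, and therefore purely inseparable.
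\endproof

\begin{cor}\label{corgap}
For $e\geq 1$, set $Z_e:=(A^e\times B)/G$, where $\sigma$ acts diagonally on $A^e$. The map $g^r\times\dots\times g^r\times\varphi^r$ induces a $q$-polarized endomorphism of the smooth projective variety $Z_e$, which has dimension $2e+1$. We have $h^{2,0}=h^{0,2}=0$ and $b_2=4e^2+1$. At every $\ell\mid q$, the slope $0$ has multiplicity $e^2$ in degree $2$. In particular
$$\HP_2(e^2)-\NP_2(e^2)=e^2.$$
\end{cor}
\proof
Lemma \ref{lempolZ} and the formulas (\ref{equetaleZ}), (\ref{equhodgeZ}) hold with $A^e$ in place of $A$, with the same proofs. Since $\zeta\neq 1$ and $\zeta^2\neq 1$, there is no nonzero $\sigma$-invariant class in $H^0(A^e,\Omega^a)$ or in $H^a(A^e,\sO)$ for $a=1,2$. So $h^{2,0}=h^{0,2}=0$, and $\HP_2(x)=x$.

In the same way, with $V_\pm$ as in the proof of Lemma \ref{leminvA},
$$H^2(Z_e)=\big(V_+^{\oplus e}\otimes V_-^{\oplus e}\big)\oplus H^2(B).$$
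The eigenvalues on this space are $\alpha^2$ and $\bar\alpha^2$, each with multiplicity $e^2$, and $q$ with multiplicity $2e^2+1$. Exactly one of $\alpha$ and $\bar\alpha$ has valuation $0$, which proves the assertion.
\endproof

\end{document}
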